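# The exact anarchy–stability region of generalized congestion games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandan, Paccagnan and Marden showed that a linear program gives the exact price of anarchy of every class of generalized congestion games. We strengthen their theorem by determining exactly how bad the best and the worst equilibrium of one game can be simultaneously. One projection of this region is their linear program. The other is an exact formula for the price of stability, for arbitrary cost functions and incentives, given by a semidefinite program of polynomial size. The main tool is a construction that turns any potential game into one whose equilibria all nearly minimize the potential. It also shows that the price of stability of weighted affine congestion games is exactly 2. To my knowledge, the best previous bounds were 1.577 and 2.

## 1. Setting and previous results

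Fix $n$ and basis pairs $C^j,F^j:\{1,\dots,n\}\to\mathbb R$ for $j=1,\dots,m$. Put $C^j(0)=F^j(0)=F^j(n+1)=0$.

In a *generalized congestion game* [1], actions are sets of resources. Each resource $r$ has coefficients $\alpha_r^j\ge0$, which define $C_r=\sum_j\alpha^j_rC^j$ and $F_r=\sum_j\alpha_r^jF^j$. Let $|a|_r$ be the number of users of $r$ in profile $a$. Player $i$ pays $\sum_{r\in a_i}F_r(|a|_r)$, and the social cost is $C(a)=\sum_rC_r(|a|_r)$. Rosenthal's function
$$\Phi(a)=\sum_{r,j}\alpha_r^j\,\Phi^j(|a|_r),\qquad \Phi^j(x)=F^j(1)+\dots+F^j(x),$$
is an exact potential: a unilateral deviation changes it by the change in the deviator's cost.

Let $\mathcal G_n$ be the class of all such finite games in which each resource is available to at most $n$ players. The number of players is unrestricted. This class contains the $n$-player games studied in [1] and has the same price of anarchy (Section 5).

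Write $\operatorname{opt}(G)$ for the minimum social cost. Write $\operatorname{best}(G)$ and $\operatorname{worst}(G)$ for the least and greatest cost of a pure Nash equilibrium. When $\operatorname{opt}(G)>0$, the price of stability is $\mathrm{PoS}=\operatorname{best}/\operatorname{opt}$ and the price of anarchy is $\mathrm{PoA}=\operatorname{worst}/\operatorname{opt}$. For a class, take suprema.

**Price of anarchy.** Let $\mathcal I(n)$ be the set of nonnegative integer triples with $z\le\min(x,y)$ and $1\le x+y-z\le n$. For $C^j\ge0$, the main theorem of [1], which extends Roughgarden [2], states that $1/\mathrm{PoA}$ is the largest $\rho$ for which some $\nu\ge0$ satisfies
$$C^j(y)-\rho C^j(x)\ \ge\ \nu\big[(y-z)F^j(x+1)-(x-z)F^j(x)\big]\tag{1}$$
for all $j$ and all $(x,y,z)\in\mathcal I(n)$. The conclusion of [1] raises the extension to the price of stability.

**Price of stability.** Exact values were known for particular families:

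- fair cost sharing [3];
- affine latencies, where the value is $1+1/\sqrt3\approx1.577$ [4, 5];
- polynomial latencies [6];
- a range of perception-parameterized affine games [7];
- marginal-cost taxes, and PoA-optimal taxes for convex latencies [8].

For general taxes, [8] gives bounds on the trade-off between the two prices, which do not always match. It also gives bounds on the pairs (PoS, PoA) attainable in a single game.

The standard upper bounds analyze a potential minimizer. This is tight for several families [9], but I know of no general tightness theorem. Bilò [10] identifies the lack of a description of best equilibria as the obstacle.

For *weighted* affine games, [10] proves $\mathrm{PoS}\le2$ and notes that no lower bound specific to weighted games is known; see also [9]. For Shapley cost sharing with latencies of degree $d$, the upper bound is $d+1$ [11]. The best lower bound I know is the unweighted one [6], which matches only asymptotically in $d$.

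## 2. New results

### The joint region

Let $Q=\{o,s,w\}$. These labels stand for an optimum, a potential minimizer and a worst equilibrium.

A *type* is a tuple $\tau=(j;S_1,\dots,S_b)$ with $1\le b\le n$ and nonempty sets $S_\ell\subseteq Q$, taken up to reordering of the sets. It describes a resource whose $\ell$-th potential user uses it exactly under the labels in $S_\ell$. There are fewer than $m\binom{n+7}{7}$ types.

Let $n_\tau(q)=|\{\ell:q\in S_\ell\}|$. For a probability distribution $p$ on $Q$, let $Z_\tau(p)$ be a sum of independent Bernoulli variables with means $p(S_1),\dots,p(S_b)$. For a vector $\theta=(\theta_\tau)\ge0$, define
$$c_q(\theta)=\sum_\tau\theta_\tau C^j(n_\tau(q)),\qquad g_\theta(p)=\sum_\tau\theta_\tau\,\mathbb E\,\Phi^j(Z_\tau(p)),$$
where $j$ is the basis index of $\tau$.

Let $e_q$ be the point mass at $q$. The derivative of $g_\theta$ at $e_w$ in the direction $e_q-e_w$ is
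$$\delta_q(\theta)=\sum_\tau\theta_\tau\big[(y-z)F^j(x+1)-(x-z)F^j(x)\big],$$
where $x=n_\tau(w)$, $y=n_\tau(q)$ and $z=|\{\ell:w,q\in S_\ell\}|$.

Let $\Theta$ be the convex cone of all $\theta\ge0$ that satisfy $c_s(\theta)\le c_w(\theta)$ and

- **(N)** $\delta_o(\theta)\ge0$ and $\delta_s(\theta)\ge0$;
- **(P)** $g_\theta(p)\ge g_\theta(e_s)$ for every distribution $p$ on $Q$.

**Theorem 1.**

(a) *For every $G\in\mathcal G_n$ there is $\theta\in\Theta$ with*
$$\operatorname{opt}(G)=c_o(\theta),\qquad \operatorname{best}(G)\le c_s(\theta),\qquad \operatorname{worst}(G)=c_w(\theta).$$

(b) *Suppose some $F^j$ is nonconstant on $\{1,\dots,n\}$. For every $\theta\in\Theta$ and $\varepsilon>0$ there is $H\in\mathcal G_n$, with at most three actions per player, such that*
$$\operatorname{opt}(H)\le c_o(\theta)+\varepsilon,\qquad \operatorname{best}(H)\ge c_s(\theta)-\varepsilon,\qquad \operatorname{worst}(H)\ge c_w(\theta)-\varepsilon.$$
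*Every mixed Nash equilibrium of $H$ also has expected cost at least $c_s(\theta)-\varepsilon$.*

(c) *If, in addition, the $C^j$ are nonnegative and not all zero, then the following two sets have the same closure:*
$$\{(\alpha,\beta):\ \mathrm{PoS}(G)\ge\alpha\text{ and }\mathrm{PoA}(G)\ge\beta\text{ for some }G\in\mathcal G_n\},$$
$$\{(\alpha,\beta):\ c_o(\theta)\le1,\ c_s(\theta)\ge\alpha\text{ and }c_w(\theta)\ge\beta\text{ for some }\theta\in\Theta\}.$$

The theorem of [1] computes the supremum of $\beta$ over this region. Theorem 1 determines the whole region. Parts (a) and (b) make no sign assumptions, so negating welfare and utility also covers the distributed welfare games of [1].

### The price of stability

For $(x,y,z)\in\mathcal I(n)$ define
$$D^j_{xyz}(p)=\frac{\mathbb E\,\Phi^j\big(z+\mathrm{Bin}(x-z,1-p)+\mathrm{Bin}(y-z,p)\big)-\Phi^j(x)}{p},$$
with independent binomials. This is a polynomial in $p$ of degree at most $n-1$.

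**Theorem 2.** *Suppose the $C^j$ are nonnegative and not all zero, and the $F^j$ are not all zero. Let $\rho^*$ be the largest $\rho$ for which some finite nonnegative measure $\nu$ on $[0,1]$ satisfies*
$$C^j(y)-\rho C^j(x)\ \ge\ \int D^j_{xyz}\,d\nu\qquad\text{for all }j\text{ and }(x,y,z)\in\mathcal I(n).\tag{2}$$
*Then $\mathrm{PoS}(\mathcal G_n)=1/\rho^*$, where $1/0=\infty$. The value is the same for mixed equilibria, and it is approached by games with at most two actions per player.*

*Moreover, $\rho^*$ is the value of a semidefinite program with $O(mn^3)$ scalar variables and two matrix variables of order at most $\lfloor n/2\rfloor+1$.*

The bracket in (1) equals $D^j_{xyz}(0)$. So the program of [1] is (2) with $\nu$ supported at $0$.

If the basis functions are defined for all loads, every finite game lies in some $\mathcal G_n$. The price of stability of the unrestricted class is then exactly $\sup_n1/\rho^*(n)$.

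**Theorem 3.** *For every integer $d\ge1$, weighted congestion games with Shapley cost sharing and polynomial latencies of degree at most $d$, with nonnegative coefficients, have price of stability exactly $d+1$. In particular, ordinary weighted affine congestion games have price of stability exactly $2$.*

### The main tool

For a finite game $G$ with exact potential $\Phi$ and social cost $C$, put
$$C^*(G)=\min\{C(a):a\text{ minimizes }\Phi\}.$$

**Theorem 4.** *For every such $G$ and every $\varepsilon>0$ there is a game $H$ with $\operatorname{opt}(H)\le\operatorname{opt}(G)+\varepsilon$ in which every mixed Nash equilibrium costs at least $C^*(G)-\varepsilon$. The game $H$ is a positive combination of copies of $G$, played by overlapping sets of players, with some players restricted to one action.*

Thus, in any class closed under these operations, analyzing potential minimizers loses nothing.

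**Origin of the ideas.** Grouping resources into types follows [1] and the primal–dual method of [10]. Averaging over coalitional deviations appears in [12]. Theorem 4 adapts *spatial coupling* from coding theory [13], in particular the shift argument of Yedla, Jian, Nguyen and Pfister [14]. Players interacting in windows also appear in the dominance-solvable examples of [9]. Our argument needs neither monotonicity nor dominance.

## 3. Coupling: proof of Theorem 4

Let $G$ have players $1,\dots,N$ and action sets $A_i$. Subtract a constant so that $\min\Phi=0$. Fix a minimizer $s$ and put $P=\max\Phi$. Extend $\Phi$ and $C$ multilinearly, so that on mixed profiles they are expectations. In this section and the next, implicit constants do not depend on $k$ or on the profile.

**Construction.** For an integer $k\ge2$, set
$$W=k^2,\qquad L=k^3,\qquad I_t=\{t-W+1,\dots,t\},\qquad \omega_t=\frac{2(L+1-t)}{L(L+1)}.$$
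Sums over $t$ range over $1,\dots,L$. We have $\omega_{L+1}=0$ and
$$\sum_t\omega_t=1,\qquad \omega_t-\omega_{t+1}\ge\frac{\omega_t}{L},\qquad \sum_{t<W}\omega_t\le\frac2k.\tag{3}$$

The game $G^k$ has players $(i,u)$ for $1\le i\le N$ and $2-W\le u\le L$. Player $(i,u)$ has action set $A_i$. Players with $u\le0$ are called *seeds*.

For every $t$ and every $(u_1,\dots,u_N)\in I_t^N$, include a copy of $G$, scaled by $\omega_tW^{-N}$, in which $(i,u_i)$ takes role $i$. Each player uses the same action in all its copies. Individual and social costs add over copies.

For congestion games, each copy receives fresh resources. Hence $G\in\mathcal G_n$ implies $G^k\in\mathcal G_n$.

Consider a mixed profile of $G^k$. Let $x_{u,i}$ be the mixed action of $(i,u)$, let $x_u=(x_{u,i})_i$, and let $y_t=W^{-1}\sum_{u\in I_t}x_u$. By multilinearity, the expected potential and the expected social cost are exactly
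$$\sum_t\omega_t\Phi(y_t)\qquad\text{and}\qquad\sum_t\omega_tC(y_t).\tag{4}$$

**Lemma 5.** *Suppose every seed $(i,u)$ plays $s_i$, and every other player plays a mixed best response. Then the expected social cost is at least $C^*(G)-O(1/k)$.*

*Proof.* Set $x_u=s$ for all $u\le0$, so that $y_0=s$.

Let a non-seed $(i,u)$ deviate to $x_{u-1,i}$. This changes only the $i$-th components of those $y_t$ with $u\in I_t$, and $\Phi$ is linear in that component. Since the deviation is not profitable,
$$0\le\sum_{t:\,u\in I_t}\frac{\omega_t}{W}\,\Phi(x_{u-1,i}-x_{u,i},\,y_{t,-i}).$$
For seeds the same expression is zero. Sum over all players. The sum over $u\in I_t$ telescopes, giving
$$0\le\sum_t\omega_t\sum_i\Phi(d_{t,i},y_{t,-i}),\qquad d_t=\frac{x_{t-W}-x_t}{W}=y_{t-1}-y_t.\tag{5}$$

Put $f(\lambda)=\Phi(y_t+\lambda d_t)$ for $0\le\lambda\le1$. The inner sum in (5) is $f'(0)$. Each $y_t+\lambda d_t$ is a mixed profile and $\|d_{t,i}\|_1\le2/W$, so $|f''|\le4N^2P/W^2$. Taylor's theorem gives
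$$f'(0)\le\Phi(y_{t-1})-\Phi(y_t)+2N^2P/W^2.$$

Insert this into (5) and sum by parts, using $\Phi(y_0)=0$ and $\omega_{L+1}=0$:
$$\sum_t(\omega_t-\omega_{t+1})\Phi(y_t)\le2N^2P/W^2.$$
Since $\Phi\ge0$, (3) yields
$$\sum_t\omega_t\Phi(y_t)\le2N^2PL/W^2=2N^2P/k.$$

Because $G$ is finite, there is $\kappa\ge0$ such that $C(a)\ge C^*(G)-\kappa\Phi(a)$ for all pure profiles $a$. This inequality extends to mixed profiles. By (4), the expected cost is at least $C^*(G)-2\kappa N^2P/k$. ∎

To prove Theorem 4, let $H$ be $G^k$ with every seed $(i,u)$ restricted to $s_i$. Lemma 5 applies to every mixed equilibrium of $H$.

Let $o$ be an optimum of $G$, and let every non-seed $(i,u)$ play $o_i$. Then $y_t=o$ for all $t\ge W$. By (3) and (4), this profile costs $\operatorname{opt}(G)+O(1/k)$. Taking $k$ large completes the proof. ∎

## 4. Preserving a chosen equilibrium

The coupling can destroy the worst equilibrium along with the good ones. For Theorem 1 we must preserve it. We do so by letting the seeds react to the other players.

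Throughout this section, some $F^j$ is nonconstant. A *permanent user* of a resource is an additional player who uses it in every action.

**Lemma 6.** *Let $\xi,\zeta\in\{0,1\}$ be functions of the actions of two different players. For either sign, there is a fixed system of at most three resources whose potential is a constant plus $\pm\xi\zeta$. Each resource is available to at most $n$ players. Each of these is permanent, or is one of the two players and uses the resource exactly when its variable has a prescribed value.*

*Proof.* Choose $F=F^j$ and $1\le h<n$ with $\Delta=F(h+1)-F(h)\ne0$. Take a resource with coefficient $1/|\Delta|$ and $h-1$ permanent users. Let the two players use it when $\xi=1$ and when $\zeta=1$, respectively. Its potential is
$$\text{const}+\frac{F(h)(\xi+\zeta)+\Delta\,\xi\zeta}{|\Delta|}.$$
Replacing $\zeta$ by $1-\zeta$ reverses the coefficient of $\xi\zeta$. So we obtain either sign, up to terms linear in $\xi$ and $\zeta$.

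Choose $h'\in\{h,h+1\}$ with $F(h')\ne0$. Consider a resource with $h'-1$ permanent users, which the first player uses when $\xi=1$, or alternatively when $\xi=0$. Its potential is $\text{const}\pm F(h')\xi$. A nonnegative multiple of one of these two cancels the term linear in $\xi$. Treat $\zeta$ in the same way. ∎

**Lemma 7.** *Let $w$ be a pure equilibrium of $G\in\mathcal G_n$, and let $\varepsilon>0$. There is $H\in\mathcal G_n$, with no more actions per player than $G$, such that:*

1. *$\operatorname{opt}(H)\le\operatorname{opt}(G)+\varepsilon$;*
2. *some pure equilibrium of $H$ costs at least $C(w)-\varepsilon$;*
3. *every mixed equilibrium of $H$ costs at least $\min\{C^*(G),C(w)\}-\varepsilon$.*

*Proof.* Start with $G^k$, leaving the seeds unrestricted. The total scale of the copies containing $(i,u)$ is
$$\pi_u=\frac1W\sum_{t:\,u\in I_t}\omega_t>0.$$
By (3), $\sum_u\pi_u=1$ and $\sum_{u\le0}\pi_u\le2/k$. For a pure profile $a$, put
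$$U(a)=\sum_i\sum_{u\le0}\pi_u\mathbf 1[a_{i,u}\ne s_i],\qquad V(a)=\sum_i\sum_{u\ge1}\pi_u\mathbf 1[a_{i,u}\ne w_i].$$

Apply Lemma 6 to each pair consisting of a seed and a non-seed, so as to add $\sqrt k\,UV$ to the potential, up to a constant. Call the resulting game $H$. The coefficients of these systems sum to at most $2N^2/\sqrt k$. They therefore change the social cost of every profile by $O(k^{-1/2})$.

Letting every $(i,u)$ play its part of an optimum of $G$ proves (1) for large $k$.

Now let every $(i,u)$ play $w_i$. A deviation to $a_i$ changes the potential of $G^k$ by $\pi_u(\Phi(a_i,w_{-i})-\Phi(w))\ge0$. The term $UV$ is currently zero and cannot decrease. So this profile is an equilibrium, of cost $C(w)+O(k^{-1/2})$. This proves (2).

For (3), take any mixed equilibrium and let $v=\mathbb EV$.

*Case $\sqrt k\,v\le P$.* By a union bound, the expected total scale of the copies not playing $w$ is at most $v+2N/k$. Hence the expected cost is $C(w)+O(k^{-1/2})$.

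*Case $\sqrt k\,v>P$.* If a seed $(i,u)$ switches to $s_i$ from any other action, the expected potential changes by at most $\pi_u(P-\sqrt k\,v)<0$. So every seed plays $s_i$ with probability one. Then $U=0$ whatever the non-seeds do, and they are best responding in $G^k$. By Lemma 5, the cost is at least $C^*(G)-O(k^{-1/2})$. ∎

## 5. Proof of Theorem 1

We first turn a vector $\theta\ge0$ into a game. The construction works for any finite label set $Q$.

For $N\ge n$, the game $G_N(\theta)$ has $N$ players, each with one action per label. For every type $\tau=(j;S_1,\dots,S_b)$ and every tuple $(i_1,\dots,i_b)$ of distinct players, create one resource. It has basis pair $j$ and coefficient
$$\frac{\theta_\tau}{N(N-1)\cdots(N-b+1)}.$$
Player $i_\ell$ uses it exactly when its label lies in $S_\ell$. No other player uses it, so $G_N(\theta)\in\mathcal G_n$. If desired, private resources with zero coefficients make all actions distinct and nonempty.

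**Lemma 8.**

1. *The profile in which everyone plays $q$ costs $c_q(\theta)$.*
2. *If everyone plays $w$, a deviation to $q$ changes the deviator's cost by $\delta_q(\theta)/N$.*
3. *If $g_\theta(p)>g_\theta(e_s)$ for all $p\ne e_s$, then $C^*(G_N(\theta))\to c_s(\theta)$ as $N\to\infty$.*

*Proof.* Part (1) is immediate.

For (2), the deviator occupies any given slot in a fraction $1/N$ of the resources of type $\tau$. With $x,y,z$ as in the definition of $\delta_q$, there are $y-z$ slots in which it joins the resource and pays $F^j(x+1)$. There are $x-z$ slots in which it leaves and saves $F^j(x)$.

For (3), let a profile $a$ have label frequencies $p$. The load on a uniformly random resource of type $\tau$ is obtained by sampling $b$ players without replacement. Sampling with replacement gives $Z_\tau(p)$, and the two laws differ by at most $n^2/N$ in total variation. Uniformly in $a$, therefore,
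$$\Phi(a)=g_\theta(p)+O(1/N),\qquad C(a)=\sum_\tau\theta_\tau\,\mathbb E\,C^j(Z_\tau(p))+O(1/N).$$
The frequencies $p_N$ of any potential minimizer satisfy $g_\theta(p_N)\le g_\theta(e_s)+O(1/N)$. By compactness, $p_N\to e_s$. By continuity, the costs tend to $c_s(\theta)$. ∎

**Proof of (a).** Choose an optimum $o$, a potential minimizer $s$ and a worst equilibrium $w$ of $G$. For each resource $r$, list the nonempty sets among
$$S_i=\{q\in Q:r\in q_i\}.$$
There are at most $n$ of them. Discard $r$ if there are none. Otherwise, for each $j$, add $\alpha_r^j$ to the coordinate of $\theta$ given by $j$ and this list.

Then $c_q(\theta)=C(q)$ for each label $q$. Since $s$ is an equilibrium, $\operatorname{best}(G)\le c_s(\theta)\le c_w(\theta)$.

The number $\delta_q(\theta)$ is the sum over players $i$ of the cost change when $i$ alone deviates from $w$ to $q_i$. This gives (N).

Finally, $g_\theta(p)$ is the expected potential when every player independently draws a label $q$ from $p$ and plays $q_i$. It is at least $\Phi(s)=g_\theta(e_s)$. This gives (P).

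**Proof of (b).** Use Lemma 6 with the minus sign, where $\xi$ and $\zeta$ indicate that the respective player has label $s$. Its resources are types with sets among $\{s\}$, $\{o,w\}$ and $Q$. They give a vector $\theta^0\ge0$ with
$$g_{\theta^0}(p)=\text{const}-p(\{s\})^2.$$
The derivatives of this function at $e_w$ vanish, so $\delta_o(\theta^0)=\delta_s(\theta^0)=0$.

For $\eta>0$, the vector $\theta'=\theta+\eta\theta^0$ therefore satisfies (N), and it satisfies (P) strictly for every $p\ne e_s$. Also $c_q(\theta')=c_q(\theta)+O(\eta)$.

By Lemma 8, the game $G_N(\theta')$ has optimum at most $c_o(\theta')$ and an equilibrium of cost $c_w(\theta')$. Its value $C^*$ tends to $c_s(\theta')$. Choose $\eta$ small, then $N$ large, and apply Lemma 7. Since $\min\{c_s(\theta),c_w(\theta)\}=c_s(\theta)$, this proves (b).

**Proof of (c).** Dividing the vector in (a) by $\operatorname{opt}(G)$ shows that the first set lies in the second. Part (b) shows that the second lies in the closure of the first. To ensure $\operatorname{opt}(H)>0$, here and below, add a resource of arbitrarily small positive cost that has only permanent users. ∎

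**Recovering the theorem of [1].** Suppose only that $\theta\ge0$ and $\delta_o(\theta)\ge0$. Delete action $s$ from the $n$-player game $G_n(\theta)$. By Lemma 8, the result has an equilibrium of cost $c_w(\theta)$ and a profile of cost $c_o(\theta)$. Together with (a), this shows that $\mathcal G_n$ and its $n$-player subclass both satisfy
$$1/\mathrm{PoA}=\min\{c_o(\theta):\ \theta\ge0,\ c_w(\theta)=1,\ \delta_o(\theta)\ge0\}.$$
The linear programming dual of this problem is (1).

**Affine incentives.** If every $F^j$ is affine, then $\Theta$ is polyhedral. Indeed, on the simplex we can write $g_\theta(p)-g_\theta(e_s)=p^{\mathsf T}Mp$, with $M$ symmetric and linear in $\theta$, and $M_{ss}=0$. Condition (N) reads $M_{wo},M_{ws}\ge M_{ww}$.

Given (N), condition (P) is equivalent to $M_{oo},M_{ww},M_{so}\ge0$. For necessity, evaluate at $e_o$, at $e_w$, and near $e_s$ in the direction of $e_o$. For sufficiency, note that all entries of $M$ are then nonnegative.

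## 6. Proof of Theorem 2

Use only the labels $o$ and $s$. A type is now a tuple $(j,x,y,z)$ with $(x,y,z)\in\mathcal I(n)$. It has $x$ users under $s$, $y$ users under $o$, and $z$ users under both.

Write $D_\theta=\sum\theta_{jxyz}D^j_{xyz}$. If $p$ denotes the probability of label $o$, then $g_\theta(p)-g_\theta(0)=pD_\theta(p)$. Define
$$\rho_0=\inf\{c_o(\theta):\ \theta\ge0,\ c_s(\theta)=1,\ D_\theta\ge0\text{ on }[0,1]\}.\tag{6}$$

**Strict feasibility.** Choose $j,h$ with $F^j(h)\ne0$. The triples $(h-1,h,h-1)$ and $(h,h-1,h-1)$ have the constant polynomials $F^j(h)$ and $-F^j(h)$. So some type $\tau_+$ has a positive constant polynomial.

Add to $\tau_+$ a small multiple of a type with positive cost under $s$, and normalize. This gives a feasible point of (6) with $D_\theta>0$ throughout $[0,1]$. In particular, $0\le\rho_0<\infty$.

**Lower bound.** Let $\theta$ be feasible in (6). Adding a small multiple of $\tau_+$ makes $e_s$ the unique minimizer of $g_\theta$. Lemma 8 and Theorem 4 then give games with optimum at most $c_o(\theta)+\varepsilon$ in which every mixed equilibrium costs at least $1-\varepsilon$. Each player has at most two actions. Hence $\mathrm{PoS}(\mathcal G_n)\ge1/\rho_0$, also for mixed equilibria.

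**Upper bound.** Let $(\rho,\nu)$ satisfy (2), with $\rho>0$. Given a game, form $\theta$ from an optimum $o$ and a potential minimizer $s$, as in Theorem 1(a). Then $D_\theta\ge0$ on $[0,1]$. Summing (2) with weights $\theta$ gives $C(o)\ge\rho C(s)$. Hence $\mathrm{PoS}(\mathcal G_n)\le1/\rho$.

**Duality.** Problem (6) minimizes a linear function over the convex set $\{\theta\ge0:c_s(\theta)=1\}$, subject to $D_\theta$ lying in the cone of nonnegative continuous functions. Its value is finite, and some feasible $D_\theta$ lies in the interior of that cone. Lagrange duality under this Slater condition [15, §8.6] gives a finite measure $\nu\ge0$ such that
$$c_o(\theta)-\int D_\theta\,d\nu\ \ge\ \rho_0\qquad\text{whenever }\theta\ge0\text{ and }c_s(\theta)=1.$$
By homogeneity and continuity, $c_o(\theta)-\int D_\theta\,d\nu\ge\rho_0c_s(\theta)$ for all $\theta\ge0$. Taking unit vectors shows that $(\rho_0,\nu)$ satisfies (2).

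The two bounds above show that no larger $\rho$ satisfies (2). So $\rho^*=\rho_0$ and $\mathrm{PoS}(\mathcal G_n)=1/\rho^*$.

**The semidefinite program.** Put $h=\lfloor n/2\rfloor$. By the Markov–Lukács theorem, a polynomial of degree at most $2h$ is nonnegative on $[0,1]$ exactly when it equals $\sigma_0+p(1-p)\sigma_1$, where $\sigma_0,\sigma_1$ are sums of squares of degrees at most $2h$ and $2h-2$. Representing them by positive semidefinite Gram matrices turns (6) into the stated program. ∎

### An example where the classical method is not tight

The upper bounds in [5, 6, 7] combine two inequalities: the summed equilibrium condition and $\Phi(s)\le\Phi(o)$. Since $D^j_{xyz}(1)=\Phi^j(y)-\Phi^j(x)$, this amounts to supporting $\nu$ on $\{0,1\}$. That restriction can lose, even without incentives.

Take $n=3$ and the single convex latency $F=(1,2,4)$, with $C(x)=xF(x)$. Then
$$D_{xyz}(p)=\frac{2^z(2-p)^{x-z}(1+p)^{y-z}-2^x}{p}.$$
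The triples $(2,1,0)$, $(3,1,1)$ and $(0,1,0)$ have polynomials $p^2-3p$, $2p-8$ and $1$.

- Weights $1,1,8$ give $D_\theta=p^2-p$ and $c_s/c_o=8/5$. This polynomial vanishes at $0$ and $1$, so the classical method cannot prove a bound below $8/5$.
- Weights $18,15,128$ give $D_\theta=2(3p-2)^2\ge0$ and $c_s/c_o=252/161=36/23$.

For the matching upper bound, let $\nu$ be the unit mass at $2/3$. Since $\frac43\cdot\frac53>2$, it suffices to check the smallest $z$, namely $z=\max(0,x+y-3)$. The values of $C(y)-D_{xyz}(2/3)$ are:

| | $y=0$ | $y=1$ | $y=2$ | $y=3$ | $\frac{23}{36}C(x)$ |
|---|---|---|---|---|---|
| $x=0$ | – | 0 | 4/3 | 59/9 | 0 |
| $x=1$ | 1 | 2/3 | 13/9 | 20/3 | 23/36 |
| $x=2$ | 10/3 | 23/9 | 10/3 | 8 | 23/9 |
| $x=3$ | 76/9 | 23/3 | 8 | 12 | 23/3 |

Every entry is at least the last one in its row. Hence $\mathrm{PoS}(\mathcal G_3)=36/23<8/5$.

## 7. Weighted games: proof of Theorem 3

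Players now have positive weights, and the load of a resource is the total weight of its users. The social cost of a resource is its load times its latency. This is a polynomial in the load of degree at most $M=d+1$, with nonnegative coefficients and no constant term.

Expand this polynomial into monomials in the users' weights. Shapley sharing divides each monomial equally among the distinct players appearing in it. For $d=1$, a player's share is its weight times the latency, so the equilibria are those of the ordinary weighted game.

Dividing each monomial by its number of distinct players and summing gives an exact potential $\Phi$. Clearly $C/M\le\Phi\le C$, which gives the known bound $\mathrm{PoS}\le M$.

The construction of Theorem 4 stays in this class if $(i,u)$ receives the weight of $i$. It therefore suffices to find games with $C^*/\operatorname{opt}$ arbitrarily close to $M$.

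**The games.** Fix $r\ge1$ with $r^M<M$, and positive integers $T$ and $B$. Put $\lambda_\ell=(r/B)^\ell$.

- For $0\le\ell\le T$, level $\ell$ consists of $B$ resources, each with social cost $(\text{load}/\lambda_\ell)^M/B$.
- For $1\le\ell\le T+1$, class $\ell$ consists of $B$ players of weight $\lambda_\ell$.
- Each player of class $\ell$ has an action $s$ consisting of all resources of level $\ell-1$.
- If $\ell\le T$, the $b$-th player of class $\ell$ also has an action $o$ consisting of the $b$-th resource of level $\ell$.

Let $X_\ell$ be the fraction of class $\ell$ playing $s$, so $X_{T+1}=1$. Set $X_0=1$.

**The potential.** Measure weights on level $\ell$ in units of $\lambda_\ell$. Every resource there carries light players of weight $r/B$ each, with total weight $rX_{\ell+1}$. A fraction $1-X_\ell$ of these resources also carry one player of weight $1$.

Monomials that repeat a light player contribute $O(1/B)$ in total, for fixed $r,T,M$. Hence $\Phi=\Psi(X)+O(1/B)$ uniformly over profiles, where
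$$\Psi(X)=\sum_{\ell=0}^T\Big[\frac{r^M}{M}X_{\ell+1}^M+(1-X_\ell)\,\psi(X_{\ell+1})\Big],\qquad \psi(x)=\sum_{i=0}^{M-1}\binom Mi\frac{(rx)^i}{i+1}.$$

The function $\psi$ is increasing on $[0,1]$. Since $\binom Mi\ge i+1$ for $i<M$, it satisfies $\psi(x)\ge1+x+\dots+x^{M-1}$.

The sequences $(X_0,\dots,X_T)$ and $(X_1,\dots,X_{T+1})$ are permutations of each other. The rearrangement inequality therefore gives
$$\sum_{\ell=0}^T(1-X_\ell)\psi(X_{\ell+1})\ \ge\ \sum_{\ell=0}^T(1-X_\ell)\psi(X_\ell)\ \ge\ \sum_{\ell=1}^T(1-X_\ell^M).$$
Consequently,
$$\Psi(X)-\Psi(1,\dots,1)\ \ge\ \Big(1-\frac{r^M}{M}\Big)\sum_{\ell=1}^T(1-X_\ell^M).$$

**The ratio.** Every potential minimizer thus has $X_\ell=1-O(1/B)$ for all $\ell$. Its social cost is at least $(T+1)r^M-O(1/B)$.

If classes $1,\dots,T$ all play $o$, the social cost is $T-1+(1+r)^M$. Let $B\to\infty$, then $T\to\infty$, and finally $r^M\uparrow M$. The resulting lower bound on $C^*/\operatorname{opt}$ tends to $M=d+1$. ∎

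## 8. Scope

The lower bounds on the price of stability use arbitrarily many players, as the tight examples for affine and polynomial latencies do. If the total number of players is capped at $n$, Theorem 1(a) and the upper bound in Theorem 2 still hold, but I do not claim that they are tight. The constructions also use unrestricted action sets, as in [1]. They do not apply to classes such as undirected network design, which are not closed under the operations of Theorem 4.

## References

1. R. Chandan, D. Paccagnan, J. R. Marden. When smoothness is not enough: Toward exact quantification and optimization of the price of anarchy. arXiv:1911.07823.
2. T. Roughgarden. Intrinsic robustness of the price of anarchy. *J. ACM*, 2015.
3. E. Anshelevich, A. Dasgupta, J. Kleinberg, É. Tardos, T. Wexler, T. Roughgarden. The price of stability for network design with fair cost allocation. *SIAM J. Comput.*, 2008.
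4. G. Christodoulou, E. Koutsoupias. On the price of anarchy and stability of correlated equilibria of linear congestion games. ESA 2005.
5. I. Caragiannis, M. Flammini, C. Kaklamanis, P. Kanellopoulos, L. Moscardelli. Tight bounds for selfish and greedy load balancing. *Algorithmica*, 2011.
6. G. Christodoulou, M. Gairing. Price of stability in polynomial congestion games. *ACM Trans. Econ. Comput.*, 2016.
7. P. Kleer, G. Schäfer. Tight inefficiency bounds for perception-parameterized affine congestion games. arXiv:1701.07614.
8. R. Chandan, D. Paccagnan, J. R. Marden. The unintended consequences of minimizing the price of anarchy in congestion games. arXiv:2107.06331.
9. G. Christodoulou, M. Gairing, Y. Giannakopoulos, P. G. Spirakis. The price of stability of weighted congestion games. *SIAM J. Comput.*, 2019. arXiv:1802.09952.
10. V. Bilò. A unifying tool for bounding the quality of non-cooperative solutions in weighted congestion games. arXiv:1110.5439.
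11. M. Gairing, K. Kollias, G. Kotsialou. Tight bounds for cost-sharing in weighted congestion games. ICALP 2015.
12. B. L. Ferguson, D. Paccagnan, B. S. R. Pradelski, J. R. Marden. Collaborative decision-making and the k-strong price of anarchy in common interest games. arXiv:2311.01379.
13. S. Kudekar, T. Richardson, R. Urbanke. Threshold saturation via spatial coupling: Why convolutional LDPC ensembles perform so well over the BEC. *IEEE Trans. Inf. Theory*, 2011.
14. A. Yedla, Y.-Y. Jian, P. S. Nguyen, H. D. Pfister. A simple proof of threshold saturation for coupled scalar recursions. ISTC 2012.
15. D. G. Luenberger. *Optimization by Vector Space Methods*. Wiley, 1969.
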